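\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Beff}{\mathbb{B}_{\mathrm{eff}}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\triangleleft}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\half}{\tfrac12}
\newcommand{\wed}{{\textstyle\bigwedge}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ran}{Ran}
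\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\title[$\Z_2$ obstructions by a dimension count]
{$\Z_2$ obstructions to symmetric Bloch frames\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a smooth periodic family of finite-rank projectors with fermionic
time-reversal symmetry, in dimension $d\le3$. Fiorenza, Monaco and Panati proved
that it has a periodic, time-reversal invariant Bloch frame exactly when its
$\Z_2$ invariants vanish: there is none in $1d$, one in $2d$, and four in $3d$.
We give a short proof which treats these dimensions together and produces a
smooth frame directly. All Kramers pairs but the last are obtained by
orthonormalizing a generic section and its time-reversed partner. The remaining
rank-two family always carries an inversion symmetry, whose parities encode the
invariants. When the parities are trivial, a generic even section has no zeros,
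because $d<4$, and this gives the last pair. The same count shows that the
invariants are complete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Insulators with a time-reversal operator squaring to $-\Id$ have vanishing Chern
numbers, yet they fall into distinct topological phases. These are labelled by
one $\Z_2$ index in two dimensions \cite{KM,FK1} and by four in three dimensions
\cite{FKM}. Fu and Kane argued that their index obstructs a choice of Bloch
functions which is continuous, periodic and compatible with time reversal.
Fiorenza, Monaco and Panati \cite{FMP} proved this for $d\le3$, in a setting
covering both lattice and continuous models, and constructed such a Bloch frame
whenever the indices vanish. A related two-dimensional result is due to Graf and
Porta \cite{GP}.

The proofs known to us proceed by extension or by deformation. In \cite{FMP} a
frame is extended from the vertices of a half cell to its edges, faces and
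interior. This uses $\pi_1$ and $\pi_2$ of the unitary group, corrections of
winding numbers which must be compatible on adjacent faces, and a final smoothing
procedure. Cornean, Monaco and Teufel \cite{CMT,CM} classify families of matching
matrices up to equivariant homotopy, and build multi-step logarithms by
perturbing their spectra; for a recent treatment in $d\le2$ see \cite{MMP}.
De~Nittis and Gomi \cite{DG}, following \cite{FKMM}, classify ``Quaternionic''
bundles over equivariant cell complexes by a class in equivariant cohomology
attached to the determinant line.

In this paper we prove the theorem of \cite{FMP} by counting dimensions. For a
section $\psi$ of the occupied bands, put $\widetilde\psi(k)=\Theta\psi(-k)$. If
the rank is at least four, then $\psi$ and $\widetilde\psi$ are generically
independent at every $k$, so a Kramers pair can be split off. In rank two, a
symmetric trivialization of the determinant line gives an antiunitary $J(k)$ on
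each fibre. The map $\psi\mapsto-J\widetilde\psi$ is then a linear involution
which reverses $k$, that is, an inversion symmetry. The $\Z_2$ invariants vanish
exactly when all its parities can be made equal to $+1$. In that case
\[
 \phi=\psi-J\widetilde\psi
\]
generically has no zeros, since a zero imposes four real conditions on at most
three variables. After normalization, $(\phi,J\phi)$ is the last Kramers pair.

The proof uses a linear differential equation, winding numbers of scalar
functions, and the fact that a smooth image of $\R^{N-1}$ has measure zero in
$\R^N$. It needs no cell-by-cell extension, no homotopy groups of unitary groups,
no cohomology and no smoothing, and no result of \cite{FMP} is assumed.

Several ingredients are known, and we include their proofs. The parallel
transport in Lemma~\ref{lem:volume} is the classical construction for a single
band, see \cite{Ne}. Describing the invariants by the signs of a section of the
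determinant line is due to \cite{FKMM}, to Freed and Moore
\cite[Section~11]{FM}, and to \cite{DG}. Reduction to rank two is the stable
range property \cite[Theorem~2.5]{DG}; we obtain it by the familiar method of
projecting and orthonormalizing trial functions \cite{MV}. For crystals with a
physical inversion symmetry, the indices are products of parities \cite{FK2}, and
\cite{FM} derives this by passing from the inversion to a section of the
determinant line. Our main step goes in the opposite direction, through the
classical identification $SU(2)=Sp(1)$, and combines it with general position to
construct frames and isomorphisms. We have not found this argument in the
literature. Zeros of overlaps are used in \cite{PMIQ} for the different purpose
of computing relative invariants.

The statements are collected in Section~\ref{sec:setting}, and the main theorem
is proved in Sections~\ref{sec:signs} and~\ref{sec:construction}. The last two
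Sections recover the further conclusions of \cite{FMP} that the invariants agree
with the Fu--Kane--Mele indices, are complete, and are stable under deformations.

\section{Setting and main results}\label{sec:setting}

\subsection{Statement of the problem}

Let $\Hi$ be a separable Hilbert space, with scalar product antilinear in the
first entry. We use coordinates in which the periodicity lattice is
$\Lambda=\Z^d$, with basis $e_1,\dots,e_d$.

\begin{assumption}\label{ass}
The orthogonal projectors $P(k)$ on $\Hi$, $k\in\R^d$, have finite rank $m>0$ and
depend smoothly on $k$ in operator norm. There are a unitary representation
$\tau$ of $\Lambda$ and an antiunitary $\Theta$ such that, for all $k$ and all
$\lambda\in\Lambda$,
\begin{gather*}
 P(k+\lambda)=\tau(\lambda)P(k)\tau(\lambda)^{-1},\qquad
 P(-k)=\Theta P(k)\Theta^{-1},\\
 \Theta^2=-\Id,\qquad \Theta\tau(\lambda)=\tau(-\lambda)\Theta .
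\end{gather*}
\end{assumption}

We write $E(k)=\Ran P(k)$. The rank is even, $m=2n$, as recalled in
Section~\ref{sec:kramers}. Operators act on a tuple $\Phi=(\phi_1,\dots,\phi_m)$
entry by entry, and matrices act on the right by
$(\Phi\act M)_b=\sum_a\phi_aM_{ab}$. Fix a unitary skew-symmetric $m\times m$
matrix $\eps$.

\begin{dfn}[Symmetric Bloch frame]
A \emph{Bloch frame} on a subset of $\R^d$ assigns to each point $k$ of it an
orthonormal basis $\Phi(k)$ of $E(k)$. It is \emph{symmetric} if
\begin{equation}\label{eq:sym}
 \Phi(k+\lambda)=\tau(\lambda)\Phi(k),\qquad
 \Phi(\lambda-k)=\tau(\lambda)\Theta\Phi(k)\act\eps\qquad(\lambda\in\Lambda),
\end{equation}
each relation being required whenever both its sides are defined. It is
\emph{global} if it is defined on all of $\R^d$.
\end{dfn}

\noindent\textbf{Question (Q$_d$).} \emph{For $d\le3$, when does a global
continuous symmetric Bloch frame exist?}

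\medskip

We recall the invariants of \cite{FMP}. For $d=2$ let
$\Beff=[0,\half]\times[-\half,\half]$. Choose a continuous Bloch frame $\Psi$ on
$\Beff$ and a continuous symmetric Bloch frame $\widehat\Phi$ on $\partial\Beff$.
On this boundary, \eqref{eq:sym} consists exactly of the vertex conditions and
edge symmetries of \cite{FMP}. Write $\widehat\Phi=\Psi\act\widehat U$ and set
\begin{equation}\label{eq:delta}
 \delta(P)=\deg\bigl(\det\widehat U\colon\partial\Beff\to U(1)\bigr)\bmod2 .
\end{equation}
We show in Section~\ref{sec:formula} that the choices are possible and do not
affect $\delta(P)$.

For $d=3$ and $c\in\{0,\half\}$, the restriction of $P$ to the plane
$\{k_j=c\}$ satisfies Assumption~\ref{ass} with time-reversal operator
$\tau(2ce_j)\Theta$. Its invariant \eqref{eq:delta} is denoted by
$\delta_{j,0}(P)$ if $c=0$, and by $\delta_{j,+}(P)$ if $c=\half$. The
\emph{$\Z_2$ invariants} of $P$ are $\delta$ for $d=2$, and
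$\delta_{1,0},\delta_{1,+},\delta_{2,+},\delta_{3,+}$ for $d=3$. For $d=1$ there
are none.

\subsection{Main results}

The main theorem consists of Theorems 1, 2 and 3 of \cite{FMP}, together with the
smoothness of the frame.

\begin{thm}[Answer to (Q$_d$)]\label{thm:main}
Let $P$ satisfy Assumption~\ref{ass}. A global continuous symmetric Bloch frame
exists
\begin{enumerate}
\item[(i)] always, if $d=1$;
\item[(ii)] if and only if $\delta(P)=0$, if $d=2$;
\item[(iii)] if and only if
$\delta_{1,0}(P)=\delta_{1,+}(P)=\delta_{2,+}(P)=\delta_{3,+}(P)=0$, if $d=3$.
\end{enumerate}
Whenever one exists, a smooth one can be explicitly constructed.
\end{thm}

The construction is summarized in Remark~\ref{rmk:algorithm}. The same method
gives the classification theorem of \cite{FMP}.

\begin{thm}[Completeness]\label{thm:complete}
Let $d\le3$, and let $(P_i,\tau_i,\Theta_i)$, $i=1,2$, satisfy
Assumption~\ref{ass} with the same rank. Their $\Z_2$ invariants agree if and
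only if there is a smooth family of partial isometries $V(k)$, with initial space
$E_1(k)$ and final space $E_2(k)$, such that
\begin{equation}\label{eq:V}
 V(k+\lambda)=\tau_2(\lambda)V(k)\tau_1(\lambda)^{-1},\qquad
 V(-k)=\Theta_2V(k)\Theta_1^{-1}.
\end{equation}
\end{thm}

\subsection{Kramers pairs and Kramers bases}\label{sec:kramers}

Multiplying all frames by a constant unitary matrix $C$ replaces $\eps$ by
$C^{\mathsf T}\eps C$ and does not change the degree in \eqref{eq:delta}. Every
unitary skew-symmetric matrix is brought in this way to a direct sum of blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
\cite[Theorem~7]{Hua}. We assume from now on that $\eps$ has this form.

A \emph{section} is a smooth map $\psi\colon\R^d\to\Hi$ with $\psi(k)\in E(k)$
and $\psi(k+\lambda)=\tau(\lambda)\psi(k)$. Its \emph{partner}
\[
 \widetilde\psi(k)=\Theta\psi(-k)
\]
is again a section, and the partner of $\widetilde\psi$ is $-\psi$. We call
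$(\phi,\widetilde\phi)$ a \emph{Kramers pair} if these two sections are
orthonormal at every $k$. A global smooth symmetric Bloch frame is then the same
thing as $n$ mutually orthogonal Kramers pairs
$(\phi_1,\widetilde\phi_1,\dots,\phi_n,\widetilde\phi_n)$.

The points of $\half\Lambda$ are called \emph{vertices}. At a vertex $k$, the
antiunitary $\Theta_k=\tau(2k)\Theta$ preserves $E(k)$ and squares to $-\Id$, and
every section satisfies
\begin{equation}\label{eq:partner}
 \widetilde\psi(k)=\Theta_k\psi(k).
\end{equation}
Each $u\in E(k)$ is orthogonal to $\Theta_ku$, and the orthogonal complement of
these two vectors is invariant under $\Theta_k$. Hence $E(k)$ has orthonormal
bases $(u_1,\Theta_ku_1,\dots,u_n,\Theta_ku_n)$, which we call \emph{Kramers
bases}. By \eqref{eq:sym} with $\lambda=2k$, the value of a symmetric frame at a
vertex is a Kramers basis.

\section{The $\Z_2$ invariants as products of signs}\label{sec:signs}

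\subsection{Symmetric volumes}

Let $\tau(\lambda)$ and $\Theta$ act factor by factor on $\wed^m\Hi$. For a frame
$\Phi$, write $\wed\Phi=\phi_1\wedge\dots\wedge\phi_m$, a unit vector in the line
$\wed^mE(k)$.

At a vertex $k$, all Kramers bases have the same wedge product $\omega(k)$.
Indeed, the bilinear form $\scal{\Theta_ku}{v}$ has matrix $\eps$ in each of
them. A transition matrix $C$ therefore satisfies $C^{\mathsf T}\eps C=\eps$, and
$\Pf(C^{\mathsf T}\eps C)=\det C\,\Pf\eps$ gives $\det C=1$. Since $\Theta_k$ and
$\tau(\lambda)$ map Kramers bases to Kramers bases, we have
$\Theta_k\omega(k)=\omega(k)$ and $\omega(k+\lambda)=\tau(\lambda)\omega(k)$.

\begin{dfn}[Symmetric volume]
A \emph{symmetric volume} is a smooth family of unit vectors
$s(k)\in\wed^mE(k)$ such that $s(k+\lambda)=\tau(\lambda)s(k)$ and
$s(-k)=\Theta s(k)$.
\end{dfn}

At a vertex, $s(k)$ and $\omega(k)$ are unit vectors in the same complex line,
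and both are fixed by the antilinear map $\Theta_k$. Thus
\begin{equation}\label{eq:sigma}
 s(k)=\sigma(k)\,\omega(k),\qquad\sigma(k)\in\{\pm1\},
\end{equation}
where $\sigma$ is $\Lambda$-periodic. We call the $\sigma(k)$ the \emph{signs} of
$s$.

\begin{lemma}\label{lem:volume}
A symmetric volume exists.
\end{lemma}

\begin{proof}
Start from $s(0)=\omega(0)$. Suppose that $s$ has been defined, with the required
properties, on $\R^{j-1}$, and write the points of $\R^j$ as $k=(q,t)$. Let
$\Pi(k)$ be the projector onto $\wed^mE(k)$, which is the restriction of
$P(k)^{\otimes m}$ to $\wed^m\Hi$. Solve the parallel transport equation
\[
 \partial_tr=[\partial_t\Pi,\Pi]\,r,\qquad r(q,0)=s(q).
\]
The generator is skew-adjoint and its commutator with $\Pi$ is $\partial_t\Pi$,
so $r(k)$ is a smooth unit vector in $\Ran\Pi(k)$. Uniqueness of solutions gives
$r(k+\lambda)=\tau(\lambda)r(k)$ for $\lambda\in\Z^{j-1}$, as well as
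\[
 r(-k)=\Theta r(k),\qquad r(q,t+1)=\eu^{\iu a(q)}\tau(e_j)r(q,t).
\]
Here $a$ is a smooth real function on $\R^{j-1}$, and $\eu^{\iu a}$ is periodic.

Applying $\Theta$ to the last identity at $t=-\half$ shows that
$\eu^{\iu a(-q)}=\eu^{\iu a(q)}$. So $a(q)-a(-q)$ is constant, and it vanishes at
$q=0$. Likewise $a(q+\lambda)-a(q)$ is constant, and it vanishes at
$q=-\lambda/2$ because $a$ is even. Thus $a$ is even and periodic, and
$s(q,t)=\eu^{-\iu ta(q)}r(q,t)$ has the required properties on $\R^j$.
\end{proof}

\subsection{Evaluation at the vertices}\label{sec:formula}

Let $d=2$. The frames in \eqref{eq:delta} exist. For $\Psi$, use parallel
transport along the coordinate directions. For $\widehat\Phi$, choose Kramers
bases at $(0,0)$, $(0,-\half)$, $(\half,-\half)$, $(\half,0)$, join them
continuously along the three segments between these points, and define the rest
by \eqref{eq:sym}.

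\begin{prop}\label{prop:formula}
Let $d=2$. For every choice of $\Psi$, of $\widehat\Phi$ and of a symmetric
volume,
\begin{equation}\label{eq:formula}
 (-1)^{\delta(P)}=
 \sigma(0,0)\,\sigma(0,\half)\,\sigma(\half,0)\,\sigma(\half,\half).
\end{equation}
In particular, neither side depends on these choices.
\end{prop}

\begin{proof}
Write $\wed\widehat\Phi=fs$ and $\wed\Psi=gs$, so that $\det\widehat U=f/g$. The
phase $g$ is continuous on all of $\Beff$, so $\deg\det\widehat U=\deg f$. From
\eqref{eq:sym} and $\det\eps=1$ we get
\[
 f(k_1,\half)=f(k_1,-\half),\qquad
 f(c,-t)=\overline{f(c,t)}\quad\text{for }c\in\{0,\half\}.
\]
Moreover $f=\sigma$ at the vertices, where $\widehat\Phi$ is a Kramers basis.

By the first relation, the horizontal sides cancel in $\deg f$. As $t$ goes from
$0$ to $\half$, the argument of $f(c,t)$ increases by $\pi N_c$, where $N_c$ is
an integer with $(-1)^{N_c}=\sigma(c,0)\sigma(c,\half)$. By the second relation,
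it increases by the same amount as $t$ goes from $-\half$ to $0$. Hence
$\deg f=N_{1/2}-N_0$.
\end{proof}

\begin{cor}\label{cor:signs}
Let $d\le3$. If the $\Z_2$ invariants of $P$ vanish, then $P$ has a symmetric
volume with all signs $+1$. If two families have the same $\Z_2$ invariants, then
they have symmetric volumes with the same signs.
\end{cor}

\begin{proof}
Write $\sigma(x/2)=(-1)^{p(x)}$ for $x\in\{0,1\}^d$, where
$p(x)=\sum_{S}c_S\prod_{j\in S}x_j$ is a polynomial over $\Z_2$ and $S$ runs over
the subsets of $\{1,\dots,d\}$. For $d=2$, \eqref{eq:formula} says that
$\delta=c_{12}$. For $d=3$, the restriction of $s$ to a plane $\{k_j=0\}$ or
$\{k_j=\half\}$ is a symmetric volume with the same signs, so \eqref{eq:formula}
gives
\[
 \delta_{1,0}=c_{23},\quad \delta_{1,+}=c_{23}+c_{123},\quad
 \delta_{2,+}=c_{13}+c_{123},\quad \delta_{3,+}=c_{12}+c_{123}.
\]
Thus, for every $d\le3$, the invariants determine the coefficients of degree at
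least two, and these vanish if the invariants do. The other coefficients can be
changed at will: replacing $s(k)$ by $(-1)^{b_0}\eu^{2\pi\iu b\cdot k}s(k)$, with
$b_0\in\Z$ and $b\in\Z^d$, adds $b_0+b\cdot x$ to $p$.
\end{proof}

\section{Construction of a symmetric Bloch frame}\label{sec:construction}

Throughout this Section, $d\le3$.

\subsection{General position}

\begin{lemma}[Trial sections]\label{lem:trial}
There is a finite-dimensional complex space $\V$ of sections such that
$\psi\mapsto\psi(k)$ maps $\V$ onto $E(k)$ for every $k$, and
$\psi\mapsto(\psi(k),\psi(-k))$ maps $\V$ onto $E(k)\oplus E(-k)$ whenever $k$ is
not a vertex. This does not require time-reversal symmetry.
\end{lemma}

\begin{proof}
Choose $0<\rho<\half$ such that $\norm{P(k)-P(q)}<1$ whenever $|k-q|<\rho$; for
such points $P(k)$ maps $E(q)$ onto $E(k)$. Let $\chi$ be smooth, positive for
$|k|<\rho$ and zero elsewhere. Take finitely many points $q$ whose open
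$\rho$-balls cover the unit cube. As $v$ runs over a basis of each $E(q)$, the
sections
\[
 k\longmapsto\sum_{\lambda\in\Lambda}\chi(k-q-\lambda)\,P(k)\tau(\lambda)v
\]
span every fibre. Let $\V$ be generated by them and by their products with
$\eu^{2\pi\iu k_j}$, $j=1,\dots,d$. If $k$ is not a vertex, one of these
exponentials takes different values at $k$ and $-k$. Subtracting a constant from
it gives a multiplier vanishing at either prescribed one of the two points and
not at the other.
\end{proof}

\begin{lemma}[Dimension count]\label{lem:count}
Let $\V$ be a finite-dimensional real vector space and $X$ a smooth manifold of
dimension $p$. Let $L_x$ be real-linear maps from $\V$ to a Hilbert space,
depending smoothly on $x\in X$, each of real rank greater than $p$. Then almost
every $\psi\in\V$ satisfies $L_x\psi\ne0$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $N=\dim\V$. Near a given point of $X$, compose $L_x$ with a suitable fixed
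linear map to $\R^{p+1}$. In suitable coordinates
$\psi=(y,z)\in\R^{N-p-1}\times\R^{p+1}$, the composite is $A(x)y+B(x)z$ with
$B(x)$ invertible. If $L_x\psi=0$, then $\psi=(y,-B(x)^{-1}A(x)y)$. This is a
smooth function of the $N-1$ variables $(x,y)$, so its image has measure zero.
Countably many such neighbourhoods cover $X$.
\end{proof}

\subsection{Reduction to rank two}

\begin{lemma}\label{lem:split}
If $m\ge4$, there is a Kramers pair.
\end{lemma}

\begin{proof}
Take $\V$ from Lemma~\ref{lem:trial}. For $k\in\R^d$ and $(a,b)$ in the unit
sphere $S^3\subset\C^2$, set
\[
 L_{k,a,b}\,\psi=a\psi(k)+b\widetilde\psi(k).
\]
This real-linear map sends $\V$ onto $E(k)$. Away from the vertices, $\psi(k)$
and $\widetilde\psi(k)$ can be prescribed independently. At a vertex, use
\eqref{eq:partner} and note that $u\mapsto au+b\Theta_ku$ is a real-linear
isometry of $E(k)$, since $u\perp\Theta_ku$. The rank is thus
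$2m\ge8>d+3$. By Lemma~\ref{lem:count}, for almost every $\psi$ the two vectors
$\Psi(k)=(\psi(k),\widetilde\psi(k))$ are linearly independent at all $k$.

Their Gram matrix $G(k)$ is smooth, periodic and positive definite. With $\eps$
of size two, we have $\Psi(-k)=\Theta\Psi(k)\act\eps$, and hence
$G(-k)=\eps^{-1}\overline{G(k)}\eps$. The same relation holds for $G^{-1/2}$.
Therefore the orthonormal pair $\Phi=\Psi\act G^{-1/2}$ satisfies
$\Phi(-k)=\Theta\Phi(k)\act\eps$, and is a Kramers pair.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $s$ be a symmetric volume for $P$. There are $n-1$ mutually orthogonal
Kramers pairs whose orthogonal complement in $E(k)$ is a rank-two family
satisfying Assumption~\ref{ass}, and having a symmetric volume with the same
signs as $s$.
\end{prop}

\begin{proof}
If $m\ge4$, take a Kramers pair $(\phi,\widetilde\phi)$. Its span is covariant
under $\tau$ and $\Theta$, so its complement $E'(k)$ in $E(k)$ satisfies
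Assumption~\ref{ass}. Define $s'(k)\in\wed^{m-2}E'(k)$ by
$s=\phi\wedge\widetilde\phi\wedge s'$. Since $\phi\wedge\widetilde\phi$ has the
symmetries of a volume, $s'$ is a symmetric volume. At a vertex,
$(\phi,\widetilde\phi)$ followed by a Kramers basis of $E'(k)$ is a Kramers basis
of $E(k)$, so $s'$ and $s$ have the same signs. Now iterate.
\end{proof}

\subsection{Rank two: an inversion symmetry}\label{sec:ranktwo}

Let $m=2$ and let $s$ be a symmetric volume. Writing $s(k)=u\wedge v$ with
$(u,v)$ an orthonormal basis of $E(k)$, define an antilinear operator on $\Hi$ by
\begin{equation}\label{eq:J}
 J(k)w=\scal{w}{u}v-\scal{w}{v}u .
\end{equation}
This is the contraction of $s(k)$ with $w$. It depends only on $s(k)$, and
linearly so; hence it is smooth in $k$. We have $Ju=v$ and $Jv=-u$, and any unit
vector of $E(k)$ can serve as $u$. Thus $J(k)$ is antiunitary on $E(k)$, with
$J^2=-\Id$ and $Jw\perp w$ there. The symmetries of $s$ give
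\begin{equation}\label{eq:Jsym}
 J(k+\lambda)\tau(\lambda)=\tau(\lambda)J(k),\qquad J(-k)\Theta=\Theta J(k).
\end{equation}
So $J$ maps sections to sections and commutes with taking partners. At a vertex,
\eqref{eq:sigma} reads $s(k)=u\wedge\sigma(k)\Theta_ku$, whence
\begin{equation}\label{eq:Jvertex}
 J(k)=\sigma(k)\Theta_k\quad\text{on }E(k).
\end{equation}

\begin{prop}\label{prop:last}
If $m=2$ and $s$ has all signs $+1$, there is a Kramers pair.
\end{prop}

\begin{proof}
For $\psi\in\V$ put $\phi=\psi-J\widetilde\psi$. Then
\[
 \widetilde\phi=\widetilde\psi+J\psi=J\phi .
\]
The map $L_k\psi=\phi(k)$ sends $\V$ onto $E(k)$. Away from the vertices, take
$\psi(-k)=0$, so that $\phi(k)=\psi(k)$ is arbitrary. At a vertex,
\eqref{eq:partner} and \eqref{eq:Jvertex} give
\begin{equation}\label{eq:parity}
 \phi(k)=(1+\sigma(k))\,\psi(k)=2\psi(k).
\end{equation}
So $L_k$ has real rank $4>d$. By Lemma~\ref{lem:count}, for almost every $\psi$
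the section $\phi$ has no zeros. Its norm is even in $k$, because
$\norm{\phi(-k)}=\norm{\widetilde\phi(k)}=\norm{J\phi(k)}=\norm{\phi(k)}$.
Hence the partner of $\phi/\norm\phi$ is $J\phi/\norm\phi$, and these two
sections are orthonormal.
\end{proof}

\begin{rmk}[The obstruction as a parity]
The map $\psi\mapsto-J\widetilde\psi$ is a complex-linear involution exchanging
the fibres at $k$ and $-k$. It acts at each vertex as the scalar $\sigma(k)$. The
section $\phi$ above is even under it, and by \eqref{eq:parity} it is forced to
vanish at every vertex of parity $-1$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that a global continuous symmetric Bloch frame $\Phi$ exists. For $d=2$,
take $\Psi$ and $\widehat\Phi$ in \eqref{eq:delta} to be restrictions of $\Phi$.
Then $\widehat U=\Id$, so $\delta(P)=0$. For $d=3$, do the same on each of the
four planes.

Conversely, suppose that the invariants vanish, which is an empty condition for
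$d=1$. Corollary~\ref{cor:signs} gives a symmetric volume with all signs $+1$.
Proposition~\ref{prop:reduce} gives $n-1$ Kramers pairs, and
Proposition~\ref{prop:last}, applied to their complement, gives the last one.
Together they form a global smooth symmetric Bloch frame. \qed

\begin{rmk}[The explicit construction]\label{rmk:algorithm}
The frame is obtained as follows.
\begin{enumerate}
\item Compute $s$ by the $d$ parallel transports of Lemma~\ref{lem:volume}, and
multiply it by the phase $\pm\eu^{2\pi\iu b\cdot k}$ which makes all signs $+1$.
\item While the rank is at least four, pick a trial section $\psi$, keep the pair
$(\psi,\widetilde\psi)\act G^{-1/2}$, and pass to its complement.
\item In rank two, pick a trial section $\psi$ and keep
$(\phi,J\phi)/\norm\phi$, where $\phi=\psi-J\widetilde\psi$.
\end{enumerate}
Each pick is a choice of finitely many coefficients, and a random choice with a
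continuous density succeeds with probability one. It can also be made by a finite
deterministic search. In both steps $\norm{L_x\psi}$ is a Lipschitz function on
the compact space $X/\Lambda$. The successful coefficients therefore form an open
set of full measure, which contains rational points. Enumerate the pairs
consisting of rational coefficients and an integer $M\ge1$. Stop when the minimum
of $\norm{L_x\psi}$ over a finite $1/M$-net exceeds $1/M$ times a Lipschitz
constant of this function. The search terminates, and its output has
$L_x\psi\neq0$ for all $x$.
\end{rmk}

\section{Comparison with the Fu--Kane--Mele indices}

The Fu--Kane index is computed from a global smooth frame $\Psi$ with
$\Psi(k+\lambda)=\tau(\lambda)\Psi(k)$. Such a frame exists for $d\le3$ whatever
the signs are: complete the pairs of Proposition~\ref{prop:reduce} by
$(\psi,J\psi)/\norm\psi$, where $\psi$ is a section of the rank-two complement
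without zeros, provided by Lemmas~\ref{lem:trial} and~\ref{lem:count}.

Let $d=2$, and define $w(k)$ by $\Theta\Psi(k)=\Psi(-k)\act w(k)$. The index of
\cite{FK1} is $\Delta=P_\theta(\half)-P_\theta(0)\bmod2$, where
\[
 P_\theta(c)=\frac1{2\pi\iu}\left(\int_0^{1/2}
 \tr\bigl(w^*\partial_tw\bigr)(c,t)\,\mathrm dt
 -2\log\frac{\Pf w(c,\half)}{\Pf w(c,0)}\right).
\]

\begin{prop}
For $d=2$ one has $\delta(P)=\Delta$.
\end{prop}

\begin{proof}
Write $\wed\Psi=\overline g\,s$, with $g$ a smooth periodic phase. Taking wedge
products in the definition of $w$ gives $\det w(k)=g(k)g(-k)$. At a vertex, write
$\Psi=K\act C$ with $K$ a Kramers basis. Then $\det C=\sigma\overline g$ and
$w=-\overline C{}^{\mathsf T}\eps\,\overline C$, so $\Pf w=(-1)^n\sigma g$.

Let $g(c,t)=\eu^{\iu\gamma(t)}$ with $\gamma$ smooth, and put
$\gamma(\half)-\gamma(-\half)=2\pi N$. By continuity of $g$, the integer $N$ is
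the same for $c=0$ and $c=\half$. Since
$\det w(c,t)=\eu^{\iu(\gamma(t)+\gamma(-t))}$, the integral in $P_\theta(c)$
equals $2\iu(\gamma(\half)-\gamma(0))-2\pi\iu N$. The terms in $\gamma$ cancel
against the logarithm, leaving
\[
 (-1)^{P_\theta(c)}=(-1)^N\sigma(c,0)\,\sigma(c,\half).
\]
Multiply over $c\in\{0,\half\}$ and use \eqref{eq:formula}.
\end{proof}

For $d=3$, the weak index $\nu_j$ of \cite{FKM} is the Fu--Kane index of the
plane $\{k_j=\half\}$. The strong index $\nu_0$ is the sum of the indices of
$\{k_1=0\}$ and $\{k_1=\half\}$. Hence $\nu_j=\delta_{j,+}$ and
$\nu_0=\delta_{1,0}+\delta_{1,+}$.

\section{Completeness of the $\Z_2$ invariants}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
A family $V$ as in the statement maps a symmetric volume of $P_1$ to one of
$P_2$, and Kramers bases to Kramers bases. It therefore preserves the signs, and
by \eqref{eq:formula} the invariants agree.

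Conversely, suppose that the invariants agree. By Corollary~\ref{cor:signs},
choose symmetric volumes with the same signs. Apply Proposition~\ref{prop:reduce}
to both families, and let $V$ send the $n-1$ Kramers pairs of the first to those
of the second. This part of $V$ satisfies \eqref{eq:V}, so it remains to treat
the case $m=2$.

Apply Lemma~\ref{lem:trial} on the space of Hilbert--Schmidt operators, with the
projectors $A\mapsto P_2(k)AP_1(k)$ and the representation
$A\mapsto\tau_2(\lambda)A\tau_1(\lambda)^{-1}$. The sections are now families of
linear maps $A(k)\colon E_1(k)\to E_2(k)$, extended by zero. By \eqref{eq:Jsym},
the formulas
\[
 A^J(k)=-J_2(k)A(k)J_1(k),\qquad A^\Theta(k)=\Theta_2A(-k)\Theta_1^{-1}
\]
define two commuting real-linear involutions on these sections. Hence
\[
 B=A+A^J+A^\Theta+(A^\Theta)^J
\]
satisfies \eqref{eq:V} and $BJ_1=J_2B$. A linear map $E_1(k)\to E_2(k)$
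intertwining $J_1$ and $J_2$ sends an orthonormal basis $(u,J_1u)$ to
$(v,J_2v)$, where $v\in E_2(k)$ is arbitrary. These maps thus form a real space
of dimension four, and each nonzero one is a positive multiple of a unitary.

The map $L_kA=B(k)$ is onto this space. Away from the vertices, take $A(-k)=0$,
so that $B(k)=A(k)+A^J(k)$. At a vertex, \eqref{eq:Jvertex} and the equality of
the signs give
\[
 A^\Theta(k)=\Theta_{2,k}A(k)\Theta_{1,k}^{-1}=A^J(k),
\]
so that $B(k)=2(A(k)+A^J(k))$. Since $4>d$, Lemma~\ref{lem:count} provides an $A$
for which $B$ has no zeros. The function $\norm{B}_{\mathrm{HS}}$ is even and
periodic, so $V=\sqrt2\,B/\norm B_{\mathrm{HS}}$ has all the required properties.
\end{proof}

\begin{cor}[Topological invariance]
Let $P_t$, $t\in[0,1]$, satisfy Assumption~\ref{ass} with fixed $\tau$ and
$\Theta$, and let $(t,k)\mapsto P_t(k)$ be norm continuous. Then the $\Z_2$
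invariants of $P_t$ do not depend on $t$.
\end{cor}

\begin{proof}
For $t'$ close to $t$ we have $\sup_k\norm{P_t(k)-P_{t'}(k)}<1$. The Kato--Nagy
partial isometry $V=P_{t'}P_t\bigl(\Id-(P_t-P_{t'})^2\bigr)^{-1/2}$ maps
$\Ran P_t$ onto $\Ran P_{t'}$ \cite[Section~I.6.8]{Ka}. It is smooth in $k$ and
satisfies \eqref{eq:V}, so the invariants are locally constant in $t$.
\end{proof}

\begin{thebibliography}{FKMM}

\bibitem[CM]{CM}
\textsc{Cornean, H.D.; Monaco, D.}: On the construction of Wannier functions in
topological insulators: the 3D case, \emph{Ann. Henri Poincar\'e} \textbf{18}
(2017), 3863--3902.

\bibitem[CMT]{CMT}
\textsc{Cornean, H.D.; Monaco, D.; Teufel, S.}: Wannier functions and $\Z_2$
invariants in time-reversal symmetric topological insulators, \emph{Rev. Math.
Phys.} \textbf{29} (2017), 1730001.

\bibitem[DG]{DG}
\textsc{De Nittis, G.; Gomi, K.}: Classification of ``Quaternionic''
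Bloch-bundles, \emph{Commun. Math. Phys.} \textbf{339} (2015), 1--55.

\bibitem[FMP]{FMP}
\textsc{Fiorenza, D.; Monaco, D.; Panati, G.}: $\Z_2$ invariants of topological
insulators as geometric obstructions, \emph{Commun. Math. Phys.} \textbf{343}
(2016), 1115--1157; arXiv:1408.1030.

\bibitem[FM]{FM}
\textsc{Freed, D.S.; Moore, G.W.}: Twisted equivariant matter, \emph{Ann. Henri
Poincar\'e} \textbf{14} (2013), 1927--2023.

\bibitem[FK$_1$]{FK1}
\textsc{Fu, L.; Kane, C.L.}: Time reversal polarization and a $\Z_2$ adiabatic
spin pump, \emph{Phys. Rev. B} \textbf{74} (2006), 195312.

\bibitem[FK$_2$]{FK2}
\textsc{Fu, L.; Kane, C.L.}: Topological insulators with inversion symmetry,
\emph{Phys. Rev. B} \textbf{76} (2007), 045302.

\bibitem[FKM]{FKM}
\textsc{Fu, L.; Kane, C.L.; Mele, E.J.}: Topological insulators in three
dimensions, \emph{Phys. Rev. Lett.} \textbf{98} (2007), 106803.

\bibitem[FKMM]{FKMM}
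\textsc{Furuta, M.; Kametani, Y.; Matsue, H.; Minami, N.}: Stable-homotopy
Seiberg--Witten invariants and Pin bordisms, preprint UTMS 2000-46 (2000).

\bibitem[GP]{GP}
\textsc{Graf, G.M.; Porta, M.}: Bulk-edge correspondence for two-dimensional
topological insulators, \emph{Commun. Math. Phys.} \textbf{324} (2013), 851--895.

\bibitem[Hua]{Hua}
\textsc{Hua, L.-K.}: On the theory of automorphic functions of a matrix variable
I, \emph{Am. J. Math.} \textbf{66} (1944), 470--488.

\bibitem[KM]{KM}
\textsc{Kane, C.L.; Mele, E.J.}: $\Z_2$ topological order and the quantum spin
Hall effect, \emph{Phys. Rev. Lett.} \textbf{95} (2005), 146802.

\bibitem[Ka]{Ka}
\textsc{Kato, T.}: \emph{Perturbation theory for linear operators}. Springer,
Berlin, 1966.

\bibitem[MMP]{MMP}
\textsc{Manzoni, F.; Monaco, D.; Peluso, G.}: Absolute and relative invariants
for low-dimensional topological insulators, arXiv:2609.32442 (2026).

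\bibitem[MV]{MV}
\textsc{Marzari, N.; Vanderbilt, D.}: Maximally localized generalized Wannier
functions for composite energy bands, \emph{Phys. Rev. B} \textbf{56} (1997),
12847--12865.

\bibitem[Ne]{Ne}
\textsc{Nenciu, G.}: Dynamics of band electrons in electric and magnetic fields:
rigorous justification of the effective Hamiltonians, \emph{Rev. Mod. Phys.}
\textbf{63} (1991), 91--127.

\bibitem[PMIQ]{PMIQ}
\textsc{Paiva, C.; Mera, B.; Ilan, R.; Queiroz, R.}: Topological (in)equivalence
encoded in zeros of wavefunction overlaps, arXiv:2611.25037 (2026).

\end{thebibliography}
\end{document}
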